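\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\del}{\partial}
\newcommand{\ddb}{\partial\bar\partial}
\newcommand{\tm}{\theta_{\max}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Singularities of the Hermitian curvature flow]{Harnack inequalities and singularities of the Hermitian curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hermitian curvature flow, Griffiths positivity, Harnack estimates}

\begin{abstract}
We extend Cao's matrix Harnack inequality to Ustinovskiy's Hermitian curvature flow of non-K\"ahler metrics with nonnegative Griffiths curvature. We deduce that the flow exists until the volume vanishes, that its singularities on Fano manifolds are of Type~I up to a logarithm, and that it contracts every positively curved metric to a point.
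\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, connected complex manifold of dimension $n$, and let $g(t)$, $0\le t<T$, be the maximal family of Hermitian metrics with $g(0)=g_0$ and
\begin{equation}\label{eq:flow}
\del_t g_{k\bar l}=-\Theta_{k\bar l},\qquad
\Theta_{k\bar l}=g^{i\bar j}R_{i\bar jk\bar l}+\tfrac12 g^{i\bar j}g^{a\bar b}\tau_{ia\bar l}\,\overline{\tau_{jb\bar k}}.
\end{equation}
Here $R$ and $\tau$ are the curvature and the torsion of the Chern connection. This is the member of the Streets--Tian family of Hermitian curvature flows \cite{ST} that was singled out by Ustinovskiy \cite{U1}. For K\"ahler metrics it is the K\"ahler--Ricci flow. We assume throughout that $g_0$ has nonnegative Griffiths curvature, that is,
\[
R(X,\bar X,Y,\bar Y)\ge0\quad\text{for all }X,Y\in T^{1,0}M.
\]
The flow preserves this condition \cite{U1}.

Our main result describes the first singular time, with no assumption on the torsion and no symmetry. When $T<\infty$ we write
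\[
\ell(t)=1+\log\frac{T}{T-t}.
\]

\begin{theorem}\label{thm:main}
Let $g_0$ have nonnegative Griffiths curvature. Then the following hold, with positive constants $c,C,\alpha,\beta$ depending only on $(M,g_0)$.
\begin{enumerate}
\item[(i)] If $\tilde g_0$ also has nonnegative Griffiths curvature, with maximal time $\tilde T$, and $g_0\ge\lambda\tilde g_0$ for some $\lambda>0$, then $T\ge\lambda\tilde T$.
\item[(ii)] If $T<\infty$, then $\Vol(M,g(t))\le C(T-t)^\alpha$.
\item[(iii)] If $M$ is Fano, then $T<\infty$ and
\[
\frac{c}{T-t}\le\max_M\bigl(|R|+|\tau|^2\bigr)\le\frac{C\,\ell(t)}{T-t}.
\]
Moreover, $g(t)\ge c(T-t)^Cg_0$ and $\Vol(M,g(t))\ge c(T-t)^n\ell(t)^{-n}$.
\item[(iv)] If the Griffiths curvature of $g_0$ is positive at some point, then $T<\infty$ and
\[
\diam(M,g(t))\le C\,\ell(t)^{-\beta}.
\]
In particular, $(M,g(t))$ contracts to a point as $t\to T$.
\end{enumerate}
\end{theorem}

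The proof rests on the following Harnack inequality, in which $\nabla$ is the Chern connection and $(\Theta^2)_{k\bar l}=g^{i\bar j}\Theta_{k\bar j}\Theta_{i\bar l}$.

\begin{theorem}\label{thm:harnack}
Let $g_0$ have nonnegative Griffiths curvature. Then for $0<t<T$ and all $X\in T^{1,0}M$,
\[
\del_t\Theta+\Theta^2+\nabla_X\Theta+\nabla_{\bar X}\Theta+R(X,\bar X,\cdot,\cdot)+\frac{\Theta}{t}\ge0
\]
in the sense of Hermitian forms.
\end{theorem}

Differential Harnack inequalities go back to Li and Yau \cite{LY} and, for the Ricci flow, to Hamilton \cite{H1,H2}. For K\"ahler metrics, Theorem~\ref{thm:harnack} is exactly the inequality of Cao \cite{Cao}, and more than Theorem~\ref{thm:main} is known. There the maximal time is determined by cohomology \cite{TZ}. For positive bisectional curvature, Perelman's noncollapsing theorem gives the curvature bound without the logarithm \cite{CCZ}, and the rescaled flow converges to the Fubini--Study metric \cite{CT}.

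For non-K\"ahler metrics much less was known. Streets and Tian \cite{ST} showed that one of $R$, $\tau$, $\nabla\tau$ is unbounded at a finite singular time; see \cite{GV} for recent work on regularity criteria. In the introduction of \cite{U1}, Ustinovskiy expressed the expectation that the preservation of Griffiths positivity would imply strong existence results for \eqref{eq:flow}. Theorem~\ref{thm:main} confirms this. The geometric applications in \cite{U1,U3} use the flow only for a short time. To our knowledge, its singularities under this curvature condition had been analysed only in special cases, notably for metrics induced by a Lie algebra of vector fields, where \eqref{eq:flow} becomes an ordinary differential equation \cite{U2,Sta}. Stanfield \cite{Sta} found that the canonical solution of that equation on $\mathfrak{sl}_{n+1}(\C)$ is unstable for $n\ge2$, so one should not expect the point in (iv) to be round. We do not identify the rescaled limits, and we do not know whether the logarithm in (iii) can be removed. Statement (iv) fails for merely nonnegative curvature, as a product of two round spheres of different radii shows.

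The difficulty is that \eqref{eq:flow} has no K\"ahler class, no potential on $M$, and no known substitute for Perelman's entropy. We work instead on the cotangent bundle. There the function $\phi(\xi)=|\xi|_g^2$ solves a \emph{scalar} equation, which is quadratic in the complex Hessian and has constant coefficients in canonical coordinates (Lemma~\ref{lem:evolution}). The curvature condition says precisely that $\phi$ is plurisubharmonic. Thus $\phi$ plays the role of the support function in Andrews' treatment of convex hypersurfaces \cite{A}. Theorem~\ref{thm:harnack} becomes the plurisubharmonicity of $\phi$ in one more complex variable, a space-time interpretation of the kind found in \cite{CC,HT}. We then use it to pass from averaged to pointwise curvature bounds, as in \cite{H1,Shi,CCZ}. The averaged bounds come from pluripotential theory.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:basic} we derive the scalar equation and a comparison principle, and in Section~\ref{sec:mainev} the evolution of the Harnack form. Theorem~\ref{thm:harnack} is proved in Section~\ref{sec:harnack}. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:time}, part (iii) in Section~\ref{sec:rate}, and part (iv) in Section~\ref{sec:point}.

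\section{Preliminaries}\label{sec:prelim}

We sum over repeated indices, and we write $\ddb u$ for the Hermitian form $(u_{i\bar j})$. The Chern connection has
\[
\Gamma^k_{ij}=g^{k\bar l}\del_ig_{j\bar l},\qquad
\tau^k_{ij}=\Gamma^k_{ij}-\Gamma^k_{ji},\qquad
R_{i\bar jk\bar l}=-g_{a\bar l}\,\del_{\bar j}\Gamma^a_{ik}.
\]
Consequently
\begin{equation}\label{eq:inverse}
\del_ig^{k\bar l}=-\Gamma^k_{ia}g^{a\bar l},\qquad
\del_i\del_{\bar j}g^{k\bar l}=g^{k\bar b}g^{a\bar l}R_{i\bar ja\bar b}+g^{a\bar b}\Gamma^k_{ia}\overline{\Gamma^l_{jb}}.
\end{equation}
Put
\[
\rho_{i\bar j}=g^{k\bar l}R_{i\bar jk\bar l}=-\del_i\del_{\bar j}\log\det g,\qquad
s=\tr_g\rho,\qquad
\theta=\tr_g\Theta=s+\tfrac12|\tau|^2.
\]
If the Griffiths curvature is nonnegative, then $0\le R(X,\bar X,Y,\bar Y)\le s$ for unit vectors $X,Y$. These values determine $R$ by polarization, so
\begin{equation}\label{eq:compare}
0\le\Theta\le\theta g,\qquad 0\le\rho\le\theta g,\qquad
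C_n^{-1}\theta\le|R|+|\tau|^2\le C_n\theta.
\end{equation}

We use two known facts about \eqref{eq:flow}. Every smooth initial metric has a unique smooth solution for a short time \cite{ST}. If $g_0$ has nonnegative Griffiths curvature, then so does $g(t)$; if in addition the curvature of $g_0$ is positive at one point, then that of $g(t)$ is positive everywhere for $t>0$ \cite[Theorem~0.1]{U1}. In particular, our solutions are nonincreasing in $t$.

Let $\N$ be the holomorphic cotangent bundle with its zero section removed. Writing $\xi=p_k\,dz^k$ gives canonical coordinates $(x^\alpha)=(z^i,p_k)$, where Greek indices run from $1$ to $2n$. Define
\[
\phi=g^{k\bar l}p_k\bar p_l,\qquad h=\ddb\phi.
\]
To a tangent vector $V=X^i\del_{z^i}+q_k\del_{p_k}$ at $\xi$ we associate its horizontal part $X$ and its vertical part $\eta_a=q_a-\Gamma^k_{ia}X^ip_k$. Let $Y$ be the vector with $\xi=g(\cdot,\bar Y)$. By \eqref{eq:inverse},
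\begin{equation}\label{eq:hessian}
V\phi=\langle\eta,\xi\rangle,\qquad h(V,\bar V)=R(X,\bar X,Y,\bar Y)+|\eta|^2.
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:loghessian}
\frac{h(V,\bar V)}{\phi}\ge\ddb\log\phi\,(V,\bar V)\ge\frac{R(X,\bar X,Y,\bar Y)}{|Y|^2}.
\end{equation}
So under our assumption both $\phi$ and $\log\phi$ are plurisubharmonic.

The canonical Poisson tensor of $\N$ is
\[
\pi=\pi^{\alpha\gamma}\del_\alpha\otimes\del_\gamma
=\del_{z^i}\otimes\del_{p_i}-\del_{p_i}\otimes\del_{z^i}.
\]
Its coefficients are real, constant and skew-symmetric. For Hermitian forms $k,k'$ on $T^{1,0}_\xi\N$ let
\[
F(k,k')=\tfrac12(k\otimes k')(\pi,\bar\pi)
=\tfrac12\pi^{\alpha\gamma}\pi^{\beta\delta}k_{\alpha\bar\beta}k'_{\gamma\bar\delta}.
\]
This is a symmetric bilinear form, and
\begin{equation}\label{eq:Fpos}
F(k,k')\ge0\quad\text{whenever }k,k'\ge0.
\end{equation}
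If $b$ is a Hermitian form on $M$, pulled back to $\N$, then
\begin{equation}\label{eq:Fbase}
F(h,b)=\tfrac12\tr_gb.
\end{equation}

Fix finitely many holomorphic charts of $M$, each defined near the closure of the ball $B_2\subset\C^n$, such that the corresponding balls $B_1$ cover $M$. For $x\in M$ and $r\le1$, the symbol $B_r(x)$ denotes a Euclidean ball in a chart in which $x\in B_1$. The operators $D$ and $\Delta$ are the Euclidean ones in that chart. The letters $c,C$ denote positive constants that do not depend on $t$ and may change from line to line. Differential inequalities for spatial maxima and minima, which are locally Lipschitz in $t$, hold almost everywhere.

The next lemma is Tian's estimate \cite{T}. We recall a proof, to make clear that no K\"ahler condition is needed.

\begin{lemma}\label{lem:skoda}
For every $A>0$ there are $\alpha\in(0,1]$ and $c,C>0$ such that every smooth function $u$ on $M$ with $\ddb u\ge-Ag_0$ satisfies
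\[
\int_Me^{\alpha(\max u-u)}\,dV_{g_0}\le C,\qquad
\int_Me^{u}\,dV_{g_0}\ge c\,e^{\max u}.
\]
\end{lemma}

\begin{proof}
Assume $\max u=0$. By \cite[Theorem~4.4.5]{Ho}, a plurisubharmonic function $v<1$ on $B_1$ with $v(0)=0$ satisfies $\int_{B_{1/2}}e^{-v}\le C_n$. If $u(x)\ge-b$, apply this to
\[
v=\frac{u-u(x)+C|z-x|^2}{b+C+1}\quad\text{on }B_1(x).
\]
It bounds $\int_{B_{1/2}(x)}e^{-\alpha u}$, with $\alpha$ and the bound depending only on $b$, $A$ and the fixed data.

Choose $\delta>0$ so that every $B_{1/2}(x)$ contains the $g_0$-ball of radius $4\delta$ about $x$, and cover $M$ by finitely many $g_0$-balls of radius $\delta$. If one of them contains a point where $u\ge-b$, then the integral bound holds on it and on all those that meet it. Each of these therefore contains a point where $u\ge-b'$, with $b'$ independent of $u$. Starting at a maximum point, we reach all the balls in finitely many steps. This proves the first estimate. The second follows by applying Jensen's inequality twice.
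\end{proof}

\section{Basic evolution equations}\label{sec:basic}

Along the flow we define
\[
\psi=\del_t\phi=\Theta(Y,\bar Y),\qquad
f=\log\frac{\det g_0}{\det g},\qquad
U=\tr_gg_0.
\]
The function $\psi$ lives on $\N$, while $f$ and $U$ live on $M$. Since $g\le g_0$, we have $f\ge0$ and $g\ge e^{-f}g_0$.

\begin{lemma}\label{lem:evolution}
Under \eqref{eq:flow},
\begin{align}
\del_t\phi&=F(h,h),\label{eq:scalar}\\
\del_t\psi&=2F(h,\ddb\psi),\label{eq:speed}\\
\del_tf&=\theta,\qquad \ddb f=\rho-\rho_0,\label{eq:f}
\end{align}
where $\rho_0$ is the value of $\rho$ at $t=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:inverse},
\[
g^{i\bar j}\del_i\del_{\bar j}g^{k\bar l}-\del_ig^{k\bar j}\,\del_{\bar j}g^{i\bar l}
=g^{i\bar j}g^{k\bar b}g^{a\bar l}R_{i\bar ja\bar b}
+g^{i\bar j}g^{a\bar b}\Gamma^k_{ia}\bigl(\overline{\Gamma^l_{jb}}-\overline{\Gamma^l_{bj}}\bigr).
\]
The last term equals $\frac12g^{i\bar j}g^{a\bar b}\tau^k_{ia}\overline{\tau^l_{jb}}$, so the right-hand side is $\del_tg^{k\bar l}$. This form of the flow is due to Ustinovskiy \cite{U2}. Contracting with $p_k\bar p_l$, we obtain
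\[
\del_t\phi=\phi_{z^i\bar z^j}\phi_{p_i\bar p_j}-\phi_{z^i\bar p_j}\phi_{p_i\bar z^j}=F(h,h).
\]
Differentiation in $t$ gives \eqref{eq:speed}, and \eqref{eq:f} follows from the definitions.
\end{proof}

Let $\Lambda(t)=\max_\N\psi/\phi$ be the largest eigenvalue of $\Theta$ on $M$, and let $\tm(t)=\max_M\theta$. Then $\Lambda\le\tm\le n\Lambda$.

\begin{lemma}\label{lem:riccati}
We have $\Lambda'\le\Lambda^2$. Hence, if $T<\infty$ and $(T-t_0)\Lambda(t_0)<1$ for some $t_0<T$, then $\theta$ is bounded on $M\times[0,T)$.
\end{lemma}

\begin{proof}
At a maximum of $\psi/\phi$, the function $\Lambda\phi-\psi\ge0$ vanishes, so $\ddb\psi\le\Lambda h$. By \eqref{eq:Fpos}, \eqref{eq:scalar} and \eqref{eq:speed}, we get $\del_t\psi\le2\Lambda\psi$ there. Thus $\del_t(\psi/\phi)\le2\Lambda^2-\Lambda^2$.
\end{proof}

\begin{proposition}\label{prop:comparison}
Let $g$ and $\tilde g$ solve \eqref{eq:flow} with nonnegative Griffiths curvature. If $g(0)\ge\tilde g(0)$, then $g(t)\ge\tilde g(t)$ as long as both exist.
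\end{proposition}

\begin{proof}
Let $m(t)=\max_\N\phi/\tilde\phi$, so that $m(0)\le1$. At a maximum point we have $0\le h\le m\tilde h$, and hence $\psi\le m^2\tilde\psi$ by \eqref{eq:Fpos} and \eqref{eq:scalar}. At that point,
\[
\del_t\log\frac{\phi}{\tilde\phi}\le(m-1)\frac{\tilde\psi}{\tilde\phi}.
\]
So $m'\le C\max\{m-1,0\}$ on every compact time interval, and Gronwall's inequality gives $m\le1$.
\end{proof}

\section{Main evolution equation}\label{sec:mainev}

Equation \eqref{eq:scalar} is invariant under the scaling $\phi\mapsto\lambda\phi(\cdot,\lambda t)$. We make the scaling parameter an additional complex coordinate $x^0=\zeta$. For $\zeta$ near $0$, put
\[
\Phi(\xi,\zeta,t)=e^{\zeta+\bar\zeta}\,\phi\bigl(\xi,e^{\zeta+\bar\zeta}t\bigr).
\]
Let capital indices run from $0$ to $2n$. The \emph{Harnack form} is the Hermitian form $H_{A\bar B}=\Phi_{A\bar B}|_{\zeta=0}$ on the bundle $E=T^{1,0}\N\oplus\C\del_0$ over $\N$. Explicitly,
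\begin{equation}\label{eq:H}
H_{\alpha\bar\beta}=h_{\alpha\bar\beta},\qquad
H_{\alpha\bar0}=\del_\alpha(\phi+t\psi),\qquad
H_{0\bar0}=\phi+3t\psi+t^2\del_t\psi.
\end{equation}
For any smooth Hermitian form $K$ on $E$ we define, in a given canonical chart,
\[
\Q(K)_{A\bar B}=\pi^{\alpha\gamma}\pi^{\beta\delta}
\bigl(K_{\alpha\bar\beta}\,\del_\gamma\del_{\bar\delta}K_{A\bar B}
+\del_\alpha K_{A\bar\beta}\,\del_{\bar\delta}K_{\gamma\bar B}\bigr).
\]
For general $K$ this expression may depend on the chart, which will not matter.

\begin{proposition}\label{prop:evH}
In every canonical chart, $\del_tH=\Q(H)$.
\end{proposition}

\begin{proof}
For each $\zeta$ we have $\del_t\Phi=\frac12\pi^{\alpha\gamma}\pi^{\beta\delta}\Phi_{\alpha\bar\beta}\Phi_{\gamma\bar\delta}$. Applying $\del_A\del_{\bar B}$ and using the symmetry of $F$ gives
\[
\del_t\Phi_{A\bar B}=\pi^{\alpha\gamma}\pi^{\beta\delta}
\bigl(\Phi_{\alpha\bar\beta}\Phi_{\gamma\bar\delta A\bar B}+\Phi_{\alpha\bar\beta A}\Phi_{\gamma\bar\delta\bar B}\bigr).
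\]
Now commute partial derivatives and set $\zeta=0$.
\end{proof}

The following null vector property is the counterpart of the second variation arguments in \cite{Mok,U1}.

\begin{lemma}\label{lem:null}
Suppose that $K\ge0$ near $\xi\in\N$, and that $K(W,\bar W)=0$ for some $W\in E_\xi$. Then $\Q(K)(W,\bar W)\ge0$ at $\xi$.
\end{lemma}

\begin{proof}
Translate the coordinates so that $\xi$ is $x=0$, and extend all vectors with constant coefficients. Let $k\ge0$ be the restriction of $K$ to $T^{1,0}_\xi\N$.

If $Z\in\ker k$, then $W+\lambda Z$ is a null vector of $K$ at $\xi$ for every $\lambda\in\C$. The nonnegative function $K(W+\lambda Z,\overline{W+\lambda Z})$ thus has vanishing first derivatives at $\xi$. Taking the coefficient of $\bar\lambda$ shows that $\del_\gamma K(W,\bar Z)=0$. Hence there are vectors $Z_\gamma\in T^{1,0}_\xi\N$ such that, for all $Z\in T^{1,0}_\xi\N$,
\begin{equation}\label{eq:Z}
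\del_\gamma K(W,\bar Z)=-k(Z_\gamma,\bar Z),\qquad
\del_{\bar\delta}K(Z,\bar W)=-k(Z,\bar Z_\delta).
\end{equation}
The second identity is the conjugate of the first.

The function $x\mapsto K(W+x^\gamma Z_\gamma,\overline{W+x^\delta Z_\delta})$ has a minimum at $x=0$. By \eqref{eq:Z}, its complex Hessian there is
\[
\del_\gamma\del_{\bar\delta}K(W,\bar W)-k(Z_\gamma,\bar Z_\delta),
\]
so this matrix is nonnegative. From \eqref{eq:Fpos} and \eqref{eq:Z} we conclude that
\begin{align*}
\Q(K)(W,\bar W)
&\ge\pi^{\alpha\gamma}\pi^{\beta\delta}
\bigl(k(\del_\alpha,\del_{\bar\beta})\,k(Z_\gamma,\bar Z_\delta)
+k(Z_\alpha,\del_{\bar\beta})\,k(\del_\gamma,\bar Z_\delta)\bigr)\\
&=\langle a,a\rangle+\langle b,a\rangle.
\end{align*}
Here $\langle\cdot,\cdot\rangle$ is the nonnegative form $k\otimes k$, and
\[
a=\pi^{\alpha\gamma}\del_\alpha\otimes Z_\gamma,\qquad
b=\pi^{\alpha\gamma}Z_\alpha\otimes\del_\gamma.
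\]
Exchanging the two tensor factors preserves $k\otimes k$. Since $\pi$ is skew, it sends $a$ to $-b$ and $b$ to $-a$. Therefore
\[
\langle a,a\rangle+\langle b,a\rangle=\tfrac12\langle a+b,a+b\rangle\ge0.\qedhere
\]
\end{proof}

\section{Harnack inequalities}\label{sec:harnack}

Let $e=p_k\del_{p_k}$ be the Euler field. By homogeneity,
\begin{equation}\label{eq:euler}
e\phi=\phi,\qquad e\psi=\psi,\qquad h(V,\bar e)=V\phi.
\end{equation}

\begin{proposition}\label{prop:Hpos}
The Harnack form is nonnegative on $\N\times[0,T)$.
\end{proposition}

\begin{proof}
At $t=0$, by \eqref{eq:H} and \eqref{eq:euler}, the value of $H$ on $V+\lambda\del_0$ equals the value of $h$ on $V+\lambda e$. So $H(0)\ge0$.

Let $G$ be the Hermitian metric on $E$ whose value on $V+\lambda\del_0$ is
\[
|\eta|^2+\phi\,\bigl(|X|^2+|\lambda|^2\bigr),
\]
with every term computed for $g_0$. Both $G$ and $H$ scale by the same factor under dilations of the fibres of $\N$. Positivity of a combination of the two can therefore be tested over the unit sphere bundle $\Sigma$ of $g_0$. Cover $\Sigma$ by finitely many compact subsets of canonical charts.

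Fix $t_1<T$. The operator $\Q$ is quadratic in $K$ and its derivatives, and $H$ is smooth. So there is a constant $L$ such that
\[
|\Q(H+\sigma G)-\Q(H)|_G\le L\sigma
\]
on these compact sets, for $0\le t\le t_1$ and $0\le\sigma\le1$. Put $\sigma(t)=\varepsilon e^{(L+1)t}$, with $\varepsilon>0$ so small that $\sigma(t_1)\le1$, and let $K=H+\sigma G$.

The form $K$ is positive definite at $t=0$. Suppose that it first fails to be so at a time $t_0\in(0,t_1]$. Then $K(t_0)\ge0$ on $\N$, and $K(t_0)$ has a $G$-unit null vector $W$ over a point of $\Sigma$. Proposition~\ref{prop:evH} and Lemma~\ref{lem:null} give
\[
0\ge\del_tK(W,\bar W)=\Q(H)(W,\bar W)+(L+1)\sigma\ge\Q(K)(W,\bar W)+\sigma>0.
\]
This is a contradiction. Now let $\varepsilon\to0$ and then $t_1\to T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harnack}]
Evaluate $H$ on $\del_0+tV-e$ and divide by $t^2$. By \eqref{eq:H} and \eqref{eq:euler}, the result is
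\begin{equation}\label{eq:scalarharnack}
\del_t\psi+2\re(V\psi)+h(V,\bar V)+\frac{\psi}{t}\ge0.
\end{equation}
Write $\psi=\Theta^{k\bar l}p_k\bar p_l$, with indices raised by $g$. Then
\[
\del_t\psi=(\del_t\Theta+2\Theta^2)(Y,\bar Y),\qquad
V\psi=\nabla_X\Theta(Y,\bar Y)+\Theta^{k\bar l}\eta_k\bar p_l.
\]
Insert these identities and \eqref{eq:hessian} into \eqref{eq:scalarharnack}. The vertical part $\eta$ is arbitrary, and
\[
\min_\eta\bigl(2\re(\Theta^{k\bar l}\eta_k\bar p_l)+|\eta|^2\bigr)=-\Theta^2(Y,\bar Y).
\]
What remains is the asserted inequality, evaluated on $Y$.
\end{proof}

Let $d_0$ be the distance of $g_0$, normalized so that a curve with velocity $X+\bar X$ has speed $|X|_{g_0}$.

\begin{corollary}\label{cor:liyau}
For $x,y\in M$ and $0<t_1<t_2<T$,
\[
t_1\,\theta(x,t_1)\le t_2\,\theta(y,t_2)\exp\Bigl(\frac{d_0(x,y)^2}{t_2-t_1}\Bigr).
\]
\end{corollary}

\begin{proof}
Since $\del_t\theta=\tr_g(\del_t\Theta+\Theta^2)$, the trace of Theorem~\ref{thm:harnack} reads
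\[
\del_t\theta+(X+\bar X)\theta+\rho(X,\bar X)+\frac{\theta}{t}\ge0.
\]
Moreover $\rho\le\theta g\le\theta g_0$. Along a curve with velocity $X+\bar X$ we therefore have $\frac{d}{dt}(t\theta)\ge-|X|_{g_0}^2\,t\theta$. Integrate along a minimizing $g_0$-geodesic of constant speed.
\end{proof}

\section{Maximal time of existence}\label{sec:time}

We first show that a singularity cannot form unless the metric degenerates. The reason is that a bounded plurisubharmonic function has little mass at small scales, and Corollary~\ref{cor:liyau} turns this into a pointwise statement.

\begin{proposition}\label{prop:extension}
If $T<\infty$, then there is no $c>0$ such that $g(t)\ge cg_0$ on $[0,T)$.
\end{proposition}

\begin{proof}
Suppose there is such a $c$. In each of our charts, the matrices $a=(g^{k\bar l})$ are then uniformly equivalent to the identity.

\emph{Step 1: an integral estimate.} Let $u=\sum_kg^{k\bar k}$. By \eqref{eq:inverse} and the curvature condition, $u$ is plurisubharmonic and $\Delta u\ge c(s+|\Gamma|^2)$. Thus
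\[
0\le u\le C,\qquad \theta+|Da|^2\le C\Delta u.
\]
By Lelong's monotonicity formula \cite[Chapter~III, \S5]{D}, the quantity
\[
\nu(r)=r^{2-2n}\int_{B_r(x)}\Delta u
\]
is nondecreasing in $r$. The derivative of the mean of $u$ over $\del B_r(x)$ is a dimensional constant times $\nu(r)/r$. Hence $\nu(r)|\log r|\le\int_r^1\nu(\varrho)\varrho^{-1}d\varrho\le C$, and
\begin{equation}\label{eq:morrey}
r^{2-2n}\int_{B_r(x)}\bigl(\theta+|Da|^2\bigr)\le\frac{C}{|\log r|}
\end{equation}
for all $x\in M$, $t<T$ and $0<r<1$.

\emph{Step 2: the curvature is bounded.} For $t$ close to $T$ let $r^2=(T-t)/2$. By Corollary~\ref{cor:liyau} and \eqref{eq:morrey},
\[
\theta(x,t)\le C\inf_{B_r(x)}\theta(\cdot,t+r^2)\le\frac{C}{r^2|\log r|}.
\]
So $(T-t)\Lambda(t)\to0$. By Lemma~\ref{lem:riccati} and \eqref{eq:compare}, both $\Theta$ and $R$ are bounded.

\emph{Step 3: the first derivatives are bounded.} By \eqref{eq:inverse} and Step~2,
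\[
|\Delta a|\le C(1+|Da|^2).
\]
Let $\nabla^0$ be the Chern connection of $g_0$. In each chart, $1+|Da|$ is comparable to $1+|\nabla^0g|_{g_0}$. Suppose that $L_j=\max_M|\nabla^0g(t_j)|_{g_0}\to\infty$, with the maximum attained at $x_j$. For large $j$, the functions $a_j(y)=a(x_j+y/L_j,t_j)$ on $B_1$ satisfy
\[
|a_j|+|Da_j|+|\Delta a_j|\le C,\qquad |Da_j(0)|\ge c.
\]
By interior elliptic estimates they are bounded in $C^{1,1/2}(B_{1/2})$. Hence $\int_{B_1}|Da_j|^2\ge c$. But \eqref{eq:morrey} with $r=1/L_j$ bounds this integral by $C/\log L_j$, a contradiction.

\emph{Step 4: the flow extends.} By the proof of Lemma~\ref{lem:evolution},
\[
(\del_t-g^{i\bar j}\del_i\del_{\bar j})g^{k\bar l}=-\del_ig^{k\bar j}\,\del_{\bar j}g^{i\bar l}.
\]
The operator on the left is uniformly parabolic. By Steps 2 and 3, its coefficients are Lipschitz in space and time, and the right-hand side is bounded. The parabolic $L^p$ estimates bound $Da$ in a H\"older norm on $[T/2,T)$, and the Schauder estimates then bound all derivatives. So $g(t)$ converges smoothly to a Hermitian metric as $t\to T$. Short time existence now contradicts the maximality of $T$.
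\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(i)} and \textup{(ii)}]
The metrics $\lambda\tilde g(t/\lambda)$ solve \eqref{eq:flow} on $[0,\lambda\tilde T)$. If $T<\lambda\tilde T$, then Proposition~\ref{prop:comparison} gives
\[
g(t)\ge\lambda\tilde g(t/\lambda)\ge\lambda\tilde g(T/\lambda)\quad\text{for }t<T.
\]
This contradicts Proposition~\ref{prop:extension} and proves (i).

Let $T<\infty$, and apply (i) to the initial metrics $g(t)$ and $g_0$, whose maximal times are $T-t$ and $T$. It shows that $g(t)\ge\lambda g_0$ is possible only for $\lambda\le(T-t)/T$. So at some point an eigenvalue of $g(t)$ relative to $g_0$ is at most $(T-t)/T$. As all the eigenvalues are at most $1$,
\begin{equation}\label{eq:maxlower}
\max_MU\ge\frac{T}{T-t},\qquad \max_Mf\ge\log\frac{T}{T-t}.
\end{equation}
By \eqref{eq:f} we have $\ddb f\ge-\rho_0$, so Lemma~\ref{lem:skoda} applies to $f$, uniformly in $t$. Since $f\ge0$,
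\[
\Vol(M,g(t))=\int_Me^{-f}\,dV_{g_0}\le\int_Me^{-\alpha f}\,dV_{g_0}\le Ce^{-\alpha\max f}\le C(T-t)^\alpha.\qedhere
\]
\end{proof}

\section{Blow-up rate}\label{sec:rate}

In this section $M$ is Fano. The Harnack inequality bounds the curvature linearly in terms of $f$ at a later time. We show that, conversely, $f$ is bounded by the logarithm of the curvature.

\begin{lemma}\label{lem:minf}
We have $T<\infty$ and
\[
\min_Mf\le C+n\log\frac1{T-t},\qquad \tm(t)\ge\frac1{T-t}.
\]
\end{lemma}

\begin{proof}
Since the anticanonical bundle is positive, there is a smooth function $f_1$ with $\rho_0+\ddb f_1\ge cg_0$. Let $m(t)=\min_M(f-f_1)$. At a minimum point, $\rho=\rho_0+\ddb f\ge cg_0$. By the inequality of arithmetic and geometric means,
\[
\del_tf=\theta\ge\tr_g\rho\ge cU\ge c\,e^{f/n}
\]
there. Hence $(e^{-m/n})'\le-c$. It follows that $T<\infty$ and $e^{-m(t)/n}\ge c(T-t)$, which is the first estimate.

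If the second estimate failed at some time, then $\theta$ would be bounded by Lemma~\ref{lem:riccati}. This would give $g\ge cg_0$, contrary to Proposition~\ref{prop:extension}.
\end{proof}

\begin{lemma}\label{lem:maxf}
For all $t<T$ we have $\max_Mf\le C\log(2+\tm(t))$.
\end{lemma}

\begin{proof}
Let $x$ be a minimum point of $f$, let $r=(2+\tm)^{-1/2}$, and let $\mu$ be the Euclidean mean of $f$ over $B_r(x)$. By \eqref{eq:compare} and \eqref{eq:f}, we have $\ddb f\le\rho\le\tm g_0$, so $\Delta f\le C\tm$. The mean value inequality gives
\[
\mu\le f(x)+C\tm r^2\le\min_Mf+C.
\]
On the other hand, Jensen's inequality and Lemma~\ref{lem:skoda} give
\[
e^{\alpha(\max f-\mu)}\le\frac1{|B_r|}\int_{B_r(x)}e^{\alpha(\max f-f)}\le Cr^{-2n}.
\]
Thus $\max f-\min f\le C\log(2+\tm)$. Finally, $\min f\le C+n\log\tm$ by Lemma~\ref{lem:minf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(iii)}]
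The finiteness of $T$ and the lower curvature bound follow from Lemma~\ref{lem:minf} and \eqref{eq:compare}.

Let $T/2\le t<t'<T$. By Corollary~\ref{cor:liyau} with $y=x$, we have $\theta(x,\cdot)\ge\frac12\theta(x,t)$ on $[t,t']$. Integrating $\del_tf=\theta$, and using $f\ge0$ and Lemma~\ref{lem:maxf}, we obtain
\begin{equation}\label{eq:loop}
(t'-t)\,\tm(t)\le2\max_Mf(\cdot,t')\le C\log\bigl(2+\tm(t')\bigr).
\end{equation}

Fix $t_0\ge T/2$ such that $\delta=(T-t_0)/2\le1$, and let $t_1=t_0+\delta$. Choose $t\in[t_0,t_1]$ to maximize $(t_1-t)^2\tm(t)$. Then $d=t_1-t$ lies in $(0,\delta]$. For $t'=t+d/2$, maximality gives $\tm(t')\le4\tm(t)$. By \eqref{eq:loop}, the number $y=d\,\tm(t)$ satisfies
\[
y\le C\log(2+4y/d)\le C\log(2+4y)+C|\log d|.
\]
Hence $y\le C(1+|\log d|)$. The function $d(1+|\log d|)$ is increasing on $(0,1]$, so
\[
\delta^2\tm(t_0)\le d^2\tm(t)\le Cd(1+|\log d|)\le C\delta(1+|\log\delta|).
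\]
This proves
\begin{equation}\label{eq:rate}
\tm(t)\le\frac{C\,\ell(t)}{T-t}
\end{equation}
for $t$ near $T$, and hence for all $t$. By \eqref{eq:compare}, this is the upper curvature bound.

Lemma~\ref{lem:maxf} and \eqref{eq:rate} give $f\le C\ell(t)$, and so $g\ge e^{-f}g_0\ge c(T-t)^Cg_0$. Finally, $\rho$ represents a fixed positive multiple of $c_1(M)$, and $0\le\rho\le\tm g$. Therefore
\[
0<c_1(M)^n\le C\,\tm^n\Vol(M,g(t)),
\]
and \eqref{eq:rate} yields the lower bound for the volume.
\end{proof}

\section{Contracting to a point}\label{sec:point}

By \eqref{eq:maxlower}, the metric collapses in at least one direction. We show that positive curvature transmits this collapse to all directions. The barrier is a small power of
\[
P(x,t)=1+\int_0^tU(x,t')\,dt'.
\]

\begin{lemma}\label{lem:P}
There is a constant $A$, depending only on $g_0$, such that
\[
\ddb\log U\ge-Ag_0,\qquad \ddb\log P\ge-Ag_0.
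\]
If $T<\infty$, then $\int_MP^{-\alpha}\,dV_{g_0}\le C\ell(t)^{-\alpha}$ for some $\alpha>0$.
\end{lemma}

\begin{proof}
Near a given point $x$, choose a holomorphic coframe $\xi^1,\dots,\xi^n$ in which the matrix of $g_0$ is the identity up to an error $O(|z-x|^2)$. This can be done with uniform constants. Put $v=\sum_k|\xi^k|_g^2$. Near $x$,
\[
U\ge e^{-C|z-x|^2}v,\qquad P\ge e^{-C|z-x|^2}\Bigl(1+\int_0^tv\,dt'\Bigr),
\]
with equality at $x$. Each $\log|\xi^k|_g^2$ is plurisubharmonic by \eqref{eq:loghessian}. The class of functions with plurisubharmonic logarithm is closed under sums and integrals. Comparing the complex Hessians of the logarithms at $x$ proves the first assertion.

Let $T<\infty$. Lemma~\ref{lem:skoda} for $\log U$, together with \eqref{eq:maxlower}, gives
\[
\int_MU\,dV_{g_0}\ge c\max_MU\ge\frac{c}{T-t}.
\]
Integrating in time, we find $\max_MP\ge c\,\ell(t)$. Now apply Lemma~\ref{lem:skoda} to $\log P$.
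\end{proof}

\begin{proposition}\label{prop:barrier}
If $g_0$ has positive Griffiths curvature, then $g(t)\le P^{-\varepsilon}g_0$ on $M\times[0,T)$ for some $\varepsilon>0$.
\end{proposition}

\begin{proof}
Choose $\kappa>0$ such that $R(X,\bar X,Y,\bar Y)\ge\kappa|X|^2|Y|^2$ for $g_0$. Choose $\varepsilon>0$ with $\varepsilon A\le\kappa/2$ and $\varepsilon\le\kappa/4$. Let $\phi_0=\phi(\cdot,0)$ and
\[
w=\log\phi-\log\phi_0-\varepsilon\log P.
\]
This function on $\N$ vanishes at $t=0$. It is invariant under dilations of the fibres, so it attains its minimum at each time. At a minimum point, \eqref{eq:loghessian} and Lemma~\ref{lem:P} give
\[
\frac h\phi\ge\ddb\log\phi\ge\ddb\log\phi_0+\varepsilon\,\ddb\log P\ge\frac\kappa2\,g_0,
\]
where $g_0$ is pulled back to $\N$. By \eqref{eq:scalar}, \eqref{eq:Fpos} and \eqref{eq:Fbase},
\[
\del_t\log\phi=F\Bigl(h,\frac h\phi\Bigr)\ge\frac\kappa2F(h,g_0)=\frac\kappa4U.
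\]
Since $P\ge1$, we get $\del_tw\ge\frac\kappa4U-\varepsilon U/P\ge0$ at that point. So $\min w$ is nondecreasing, and $\phi\ge P^\varepsilon\phi_0$. This is the assertion for the dual metrics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(iv)}]
By \cite[Theorem~0.1]{U1}, the Griffiths curvature is positive everywhere for $t>0$. Restarting the flow at a positive time changes only the constants, so we may assume this for $g_0$. Then $\rho_0>0$, so $M$ is Fano, and $T<\infty$ by Lemma~\ref{lem:minf}.

Let $u$ be the $g(t)$-distance from any given point. It is Lipschitz, and by Proposition~\ref{prop:barrier} it satisfies $|du|_{g_0}\le CP^{-\varepsilon/2}$ almost everywhere. Take $\alpha$ from Lemma~\ref{lem:P} and put $q=\max\{2n+1,2\alpha/\varepsilon\}$. Morrey's inequality on the fixed manifold $(M,g_0)$ gives
\[
\max u-\min u\le C\|du\|_{L^q(g_0)}\le C\Bigl(\int_MP^{-\alpha}\,dV_{g_0}\Bigr)^{1/q}\le C\ell(t)^{-\alpha/q}.
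\]
This is the diameter estimate, with $\beta=\alpha/q$.
\end{proof}

\end{document}
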